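\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Bigc}{\mathrm{Big}}
\newcommand{\Frag}{\mathrm{Frag}}
\newcommand{\frag}{\mathrm{frag}}

\title{Smoothness, fragments and cores\\ in a weighted minor-closed class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

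\begin{abstract}
McDiarmid proved that a `well-behaved' weighted minor-closed class of graphs is smooth. He also showed that, in a random graph from the class, the part outside the largest component converges to a Boltzmann Poisson random graph, and the order of the 2-core is concentrated. We give a short self-contained proof of these results.

Earlier proofs reach smoothness through an asymptotic analysis of the 2-core. We obtain it directly, from the fact that the number of leaves has non-negative variance. The limit law for the fragments then needs only two counting steps. The concentration of the 2-core and the growth constant of the class of cores both come from one inequality, which also gives an explicit exponential rate.
\end{abstract}

\section{Introduction}

Let $\ca$ be an isomorphism-closed class of graphs, and write $\ca_n$ for its members with vertex set $[n]=\{1,\ldots,n\}$. For planar graphs there is an asymptotic formula for $|\ca_n|$, due to Gim\'enez and Noy~\cite{gn}, and a random member of $\ca_n$ is understood in great detail. For most minor-closed classes no such formula is known. Much can still be said if the class is \emph{smooth}, meaning that $|\ca_n|/(n|\ca_{n-1}|)$ converges.

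Bender, Canfield and Richmond~\cite{bcr} proved smoothness for the graphs on a fixed surface, by viewing a graph as a core with trees attached. McDiarmid applied their method to addable minor-closed classes in~\cite{m09}. In~\cite{m13} he treated all well-behaved weighted classes, and these are the results which we reprove. For uniform weights he later developed the method further in~\cite{m22}, showing among other things that a class closed under adding and deleting leaves is smooth if it has a growth constant greater than~$e$. (Related results which need a growth constant but not smoothness are attributed there to~\cite{m21}.)

The proofs of smoothness in \cite{bcr,m09,m13,m22} follow a common route. One shows that cores are plentiful at sufficiently many orders, finds the range of core orders that dominates the count, and compares the counts for $n$ and $n+1$ within that range. Our proof of smoothness does not involve the core.

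\subsection{The model}

Write $v(G)$, $e(G)$, $\kappa(G)$ and $\aut(G)$ for the numbers of vertices, edges, components and automorphisms of a graph $G$. Fix $\lambda,\nu>0$, and give $G$ the weight
\[ \tau(G)=\lambda^{e(G)}\nu^{\kappa(G)}. \]
The weight of a finite set of graphs is the sum of the weights of its members. The notation $R_n\in_\tau\ca$ means that $\pr(R_n=G)=\tau(G)/\tau(\ca_n)$ for $G\in\ca_n$. We put
\[ a_n=\tau(\ca_n)/n! \qquad\mbox{and}\qquad A(x)=\sum_{n\ge0}a_nx^n, \]
and use matching letters in the same way for other classes. The weighted class has \emph{growth constant} $\gamma$ if $a_n^{1/n}\to\gamma<\infty$. It is \emph{smooth} if $a_n/a_{n-1}$ has a finite positive limit, which is then the growth constant.

We count the empty graph as a member of $\ca$, and do not count it as connected. The class is \emph{bridge-addable} if it is closed under inserting an edge between two components. A graph $H$ is \emph{freely addable} to $\ca$ if the disjoint union of $H$ with any member of $\ca$ lies in $\ca$.

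The \emph{2-core} $\core(G)$ is what remains of $G$ after repeatedly deleting vertices of degree at most~1. We let $\Bigc(G)$ be a component of largest order, with ties broken lexicographically. The rest of $G$, taken as an unlabelled graph, is $\Frag(G)$, and its order is $\frag(G)$.

\subsection{Overview of main results}

We prove Theorems 2.2 and 2.4 and Corollary 2.3 of~\cite{m13}. There are three steps.

\emph{Smoothness.} The first two moments of the number of leaves in a random connected graph can be written exactly in terms of ratios of successive counts. Since the variance is non-negative, these ratios increase by at most $O(1/n)$ at each step. The growth constant determines their geometric means over long blocks, and so they converge.

The idea of combining a one-sided Cauchy--Schwarz bound with a growth constant is Kesten's~\cite{kesten}, from his ratio limit theorem for self-avoiding walks; see also~\cite[Section 7.3]{ms} and, for lattice clusters,~\cite{madras,mp}. Those arguments need a pattern theorem as input. For leaves of labelled graphs none is needed. Moment formulae like ours are used in~\cite[Section 8]{m13} in the opposite direction, to deduce concentration from smoothness.

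\emph{Fragments.} We compare the probability of each fixed fragment with the probability of being connected, and add up. The two counts involved are versions of those in~\cite[Lemmas 3.3 and 7.2]{m13}. Because we only ever treat one fixed fragment, we need neither the factorial moments of component counts nor the Robertson--Seymour theorem, both of which are used in~\cite{m13}.

\emph{The 2-core.} We use the same decomposition into core and trees as~\cite{bcr,m13}. With smoothness already proved, all we need from it is the standard bound of a coefficient by a value of the generating function. This yields one inequality, (\ref{eqn.key}), with no separate treatment of the boundary case $\gamma=\lambda e$.

\section{Statement of main results}

From now on $\ca,\tau$ is well-behaved, as defined in Section~\ref{subsec.wb}, with growth constant $\gamma$. We let $\rho=1/\gamma$, which is the radius of convergence of $A(x)$, and let $R_n\in_\tau\ca$. We use the following classes:
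\begin{center}
\begin{tabular}{ll}
$\cc$ & the connected graphs in $\ca$;\\
$\cq$ & the graphs in $\ca$ with all degrees at least 2 (so $q_0=1$);\\
$\cb$ & the connected graphs in $\cq$;\\
$\cf$ & the graphs freely addable to $\ca$;\\
$\cd$ & the connected graphs in $\cf$;\\
$\ct$ & the trees.
\end{tabular}
\end{center}

\subsection{Boltzmann Poisson random graph}

Let $\cu\cf$ be the set of unlabelled graphs in $\cf$, and similarly for other classes. For an unlabelled graph $H$ put
\[ \mu(H)=\rho^{v(H)}\tau(H)/\aut(H). \]
As $H$ has $v(H)!/\aut(H)$ labellings, $F(\rho)=\sum_{H\in\cu\cf}\mu(H)$. When this sum is finite, the \emph{Boltzmann Poisson random graph} $R$ of~\cite{m09,m13} is defined by
\[ \pr(R=H)=\mu(H)/F(\rho) \qquad (H\in\cu\cf). \]

\subsection{Fragments and connectivity}

\begin{theorem}\label{thm.frag}
We have $0<\rho<\infty$ and $F(\rho)<\infty$, and $\Frag(R_n)$ converges to $R$ in total variation. Moreover $\E[v(R)]=\rho D'(\rho)<\infty$.
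\end{theorem}

\begin{corollary}\label{cor.frag}
The following hold as $n\to\infty$, with distributions converging in total variation.
\begin{itemize}
\item[(a)] For distinct $J_1,\ldots,J_k\in\cu\cd$, the numbers of components of $\Frag(R_n)$ isomorphic to $J_1,\ldots,J_k$ converge jointly to independent variables $\Po(\mu(J_i))$.
\item[(b)] For any class $\tilde\cd\subseteq\cd$, the number of components of $\Frag(R_n)$ in $\tilde\cd$ converges to $\Po(\tilde D(\rho))$, with all moments.
\item[(c)] $\kappa(R_n)$ converges to $1+\Po(D(\rho))$, with all moments. In particular $\pr(R_n\mbox{ is connected})\to e^{-D(\rho)}=1/F(\rho)$.
\item[(d)] The numbers of vertices and edges of $\Frag(R_n)$ converge to those of $R$. Thus $\pr(\frag(R_n)=k)\to f_k\rho^k/F(\rho)$ for each $k\ge0$.
\end{itemize}
\end{corollary}

\subsection{Smoothness and the 2-core}

We shall see that $\gamma\ge\lambda e$. Since $ye^{-y}$ increases from $0$ to $1/e$ on $[0,1]$, we may then define $t$, $\alpha$ and $\beta$ by
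\[ te^{-t}=\lambda\rho,\quad 0<t\le1, \qquad \alpha=1-t,\qquad \beta=\lambda/t. \]
If $\gamma>\lambda e$ then $\alpha>0$, and $\beta$ is the unique solution of $\beta e^{\lambda/\beta}=\gamma$ exceeding~$\lambda$. If $\gamma=\lambda e$ then $\alpha=0$ and $\beta=\lambda$.

\begin{theorem}\label{thm.main}
\mbox{}
\begin{itemize}
\item[(a)] The weighted classes $\ca$ and $\cc$ are smooth, each with growth constant $\gamma$, and $\gamma\ge\lambda e$.
\item[(b)] If $\gamma>\lambda e$ then $\cb$ has growth constant $\beta$. If $\gamma=\lambda e$ then $B(x)$ has radius of convergence at least $1/\lambda$.
\item[(c)] For each $\eps>0$,
\[ \pr\big(|v(\core(R_n))-\alpha n|>\eps n\big)\le e^{-\eps^2n/2+o(n)}. \]
\item[(d)] If $\gamma>\lambda e$, then the probability that $\core(R_n)$ is non-empty and connected tends to $e^{T(\rho)-D(\rho)}$. Here $T(\rho)\le D(\rho)<\infty$, with $T(\rho)<D(\rho)$ exactly when some graph with a cycle is freely addable.
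\end{itemize}
\end{theorem}

These statements differ in three respects from the arXiv version of~\cite{m13}, whose numbering we follow.

First, the bound in Theorem~\ref{thm.main}(c) is stated there as $e^{-\Omega(n)}$, and the step from connected graphs to all graphs, as written, gives only $o(1)$. Second, in Corollary~\ref{cor.frag}(c) we have put $R_n$ where the fragment is printed, as was evidently intended.

Third, Theorem~\ref{thm.main}(d) is stated there with $T(\rho)<D(\rho)$ in all cases, and this needs the proviso which we have added. For example, the graphs with no two disjoint cycles form a well-behaved class~\cite[Lemma 2.7]{m13}. When $\lambda=\nu=1$ it has $\gamma=2e>e$~\cite{km}, but only forests are freely addable to it, so $D=T$.

\subsection{Definition of a well-behaved class}\label{subsec.wb}

We suppose that each $\ca_n$ is non-empty, so that $R_n$ is defined. Following~\cite{m13}, the weighted class $\ca,\tau$ is \emph{well-behaved} when these four conditions hold.
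\begin{itemize}
\item[(W1)] $\ca$ is minor-closed and bridge-addable.
\item[(W2)] $\ca$ is \emph{dichotomous}: if $H\in\ca$ is not freely addable, then for some $k$ the union $kH$ of $k$ disjoint copies of $H$ is not in $\ca$.
\item[(W3)] $\ca,\tau$ has a growth constant $\gamma$.
\item[(W4)] Either $Q(x)$ has radius of convergence at least $1/\lambda$, or $\cq$ \emph{maintains at least factorial growth}. The latter means that there are $\eta>0$ and $g(m)=e^{o(m)}$ such that $q_m\ge q_k\,\eta^{m-k}g(m)$ whenever $1\le k<m$.
\end{itemize}
Examples from~\cite{m13} are the proper minor-closed classes whose excluded minors are 2-connected, the graphs on a fixed surface, and the graphs with at most $k$ disjoint cycles.

\subsection{Plan of the rest of the paper}

Section~\ref{sec.prelim} proves some known elementary facts. Section~\ref{sec.smooth} shows that $\cc$ is smooth. Section~\ref{sec.frag} deals with the fragments and the smoothness of $\ca$, and Section~\ref{sec.core} with the 2-core. Beyond elementary probability and generating functions, we quote only Cayley's formula and the classical identity~(\ref{eqn.tree}) for rooted trees.

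\section{Preliminary general results}\label{sec.prelim}

Put $\theta=\nu/\lambda$. Inserting an edge between two components of a graph divides its weight by $\theta$.

\subsection{Connectivity bounds for a bridge-addable class}

The next lemma is from~\cite{m12}, and its edge-adding proof goes back to~\cite{msw}.

\begin{lemma}\label{lem.bridge}
Let $\cg$ be bridge-addable, let $n\ge1$ with $\cg_n\ne\emptyset$, and let $G_n\in_\tau\cg$. Then
\begin{itemize}
\item[(a)] $\pr(\kappa(G_n)=k+1)\le\frac{\theta^k}{k!}\,\pr(\kappa(G_n)=1)$ for each $k\ge0$, and hence $G_n$ is connected with probability at least $e^{-\theta}$;
\item[(b)] $\E[\frag(G_n)]\le2\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s(G)$ count the pairs of vertices lying in different components of $G$. Joining such a pair gives a graph with a marked bridge, from which $G$ and the pair can be recovered. A graph on $[n]$ with $k$ components has at most $n-k$ bridges. So for $1\le k<n$
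\begin{equation}\label{eqn.switch}
\E\big[s(G_n)\,\mathbf 1_{\kappa(G_n)=k+1}\big]\le\theta\,(n-k)\,\pr(\kappa(G_n)=k).
\end{equation}
If $G$ has $k+1$ components, choose a vertex in each. The pairs which contain a chosen vertex show that $s(G)\ge\binom{k+1}{2}+k(n-k-1)\ge k(n-k)$. Hence $\pr(\kappa(G_n)=k+1)\le\frac\theta k\,\pr(\kappa(G_n)=k)$, which gives (a).

Each vertex of $G$ has at least $\frag(G)$ vertices outside its component, so $s(G)\ge n\,\frag(G)/2$. Summing~(\ref{eqn.switch}) over $k$ gives $\E[s(G_n)]\le\theta n$, and (b) follows.
\end{proof}

Both $\ca$ and $\cq$ are bridge-addable, so for $n\ge1$
\begin{equation}\label{eqn.compare}
c_n\le a_n\le e^\theta c_n \qquad\mbox{and}\qquad b_n\le q_n\le e^\theta b_n.
\end{equation}
In particular $\cc$ has growth constant $\gamma$.

\subsection{Freely addable graphs}

The class $\ca$ contains every edgeless graph, so by (W2) a single vertex is freely addable. With (W1) this gives:
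\begin{equation}\label{eqn.leaf}
\mbox{if $u$ has degree at most 1 in $G$, then $G\in\ca$ if and only if $G-u\in\ca$.}
\end{equation}
Thus $\ct\subseteq\cd\subseteq\cc$. By Cayley's formula $c_n\ge\nu\lambda^{n-1}n^{n-2}/n!$, and so $\gamma\ge\lambda e$ and $0<\rho<\infty$.

The class $\cf$ is closed under disjoint unions and subgraphs, so it consists of the graphs whose components all lie in $\cd$. If $H$ has $n_J$ components isomorphic to $J$ for each $J\in\cu\cd$, then $\aut(H)=\prod_J\aut(J)^{n_J}n_J!$, and so
\[ \mu(H)=\prod_J\frac{\mu(J)^{n_J}}{n_J!}. \]
Summing over $H$ gives $F(\rho)=e^{D(\rho)}$. When this is finite, dividing by it gives $\pr(R=H)=\prod_J\pr(\Po(\mu(J))=n_J)$. So, as in~\cite[Theorem 2.1]{m13},
\begin{equation}\label{eqn.poisson}
\mbox{the numbers of components of $R$ of each type $J$ are independent $\Po(\mu(J))$.}
\end{equation}
In particular $\E[v(R)]=\sum_J v(J)\mu(J)=\rho D'(\rho)$.

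\section{Connected graphs and smoothness}\label{sec.smooth}

\begin{lemma}\label{lem.smooth}
As $n\to\infty$ we have $c_{n-1}/c_n\to\rho$.
\end{lemma}

\begin{proof}
Put $r_n=\lambda c_{n-1}/c_n$. For $n\ge3$ let $L$ be the number of leaves of a $\tau$-weighted random graph from $\cc_n$. By~(\ref{eqn.leaf}), a graph in $\cc_n$ with a marked leaf is specified by the label of the leaf, a graph in $\cc$ on the other vertices, and the neighbour of the leaf. The same applies to an ordered pair of distinct leaves, since they cannot be adjacent. Hence
\begin{align*}
\E[L]&=n(n-1)\lambda\,\frac{\tau(\cc_{n-1})}{\tau(\cc_n)}=(n-1)\,r_n,\\
\E[L(L-1)]&=n(n-1)(n-2)^2\lambda^2\,\frac{\tau(\cc_{n-2})}{\tau(\cc_n)}=(n-2)^2\,r_nr_{n-1}.
\end{align*}
Divide the inequality $\E[L]^2\le\E[L(L-1)]+\E[L]$ by $(n-1)^2r_n$. We obtain $r_n\le r_{n-1}+1/(n-1)$, and therefore
\begin{equation}\label{eqn.slow}
r_m\le r_n+\frac{m-n}{n}\qquad\mbox{for } 2\le n\le m.
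\end{equation}

Fix $0<\eps<\frac12$ and let $j=\lfloor\eps n\rfloor$. The blocks $r_{n+1},\ldots,r_{n+j}$ and $r_{n-j+1},\ldots,r_n$ have geometric means
\[ \lambda(c_n/c_{n+j})^{1/j}\qquad\mbox{and}\qquad\lambda(c_{n-j}/c_n)^{1/j}. \]
Both tend to $\lambda\rho$, because $\ln c_n=n\ln\gamma+o(n)$. By~(\ref{eqn.slow}), each term of the first block is at most $r_n+\eps$, and each term of the second is at least $r_n-2\eps$. Thus
\[ \lambda\rho-\eps\le\liminf r_n\le\limsup r_n\le\lambda\rho+2\eps, \]
and we let $\eps\to0$.
\end{proof}

\section{$\Frag(R_n)$ and connectivity}\label{sec.frag}

Let $p_n=c_n/a_n$ be the probability that $R_n$ is connected. Recall that $p_n\ge e^{-\theta}$.

\begin{lemma}\label{lem.point}
For each unlabelled graph $H$, the ratio $\pr(\Frag(R_n)=H)/p_n$ tends to $\mu(H)$ if $H\in\cu\cf$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Let $h=v(H)$ and $n>3h$. If $H\in\cu\cf$, the graphs in $\ca_n$ with fragment $H$ are those formed from a copy of $H$ on some $h$ vertices and a graph in $\cc$ on the others. So by Lemma~\ref{lem.smooth} the ratio is
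\[ \binom nh\frac{h!}{\aut(H)}\,\tau(H)\,\frac{\tau(\cc_{n-h})}{\tau(\cc_n)}
=\frac{\tau(H)}{\aut(H)}\,\frac{c_{n-h}}{c_n}\;\to\;\mu(H). \]

Otherwise some component $J$ of $H$ is not freely addable, and so $kJ\notin\ca$ for some $k$. (Use (W2), or take $k=1$ if $J\notin\ca$.) Call a set of vertices of $\Bigc(G)$ \emph{pendant} if it induces a copy of $J$ and exactly one edge leaves it.

If $\Bigc(G)$ has more than $2h$ vertices, its pendant sets are pairwise disjoint. Indeed, suppose that distinct pendant sets $W$ and $W'$ meet. Then $W$ is connected and has vertices both inside and outside $W'$, so it contains both ends of the edge leaving $W'$; and the same holds with $W$ and $W'$ exchanged. Thus no edge leaves $W\cup W'$, which is impossible. So if also $G\in\ca$, there are fewer than $k$ pendant sets.

Now take $G\in\ca_n$ with fragment $H$, and join a component isomorphic to $J$ to $\Bigc(G)$ by an edge, in any of at least $n-h$ ways. The result is a graph in $\ca_n$ of weight $\tau(G)/\theta$, with a marked pendant set from which $G$ can be recovered. Hence $(n-h)\,\pr(\Frag(R_n)=H)\le\theta k$, and the ratio tends to~$0$.
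\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.frag} and Theorem~\ref{thm.main}(a)]
Fix $m\ge1$ and put $\sigma_m=\sum_{h\le m}f_h\rho^h$. Summing Lemma~\ref{lem.point} over the finitely many $H$ of order at most $m$ gives $\pr(\frag(R_n)\le m)/p_n\to\sigma_m$. Also $\pr(\frag(R_n)>m)\le2\theta/m$, by Lemma~\ref{lem.bridge}(b). Therefore
\[ \sigma_m\le\liminf 1/p_n\le\limsup 1/p_n\le\sigma_m+2\theta e^\theta/m. \]
Letting $m\to\infty$ shows that $1/p_n\to F(\rho)$ and $F(\rho)\le e^\theta$. Thus $a_n\sim F(\rho)\,c_n$, and $\ca$ is smooth because $\cc$ is.

Lemma~\ref{lem.point} now says that $\pr(\Frag(R_n)=H)\to\pr(R=H)$ for every $H$. On a countable set this is convergence in total variation. Finally, Fatou's lemma gives $\rho D'(\rho)=\E[v(R)]\le\liminf\E[\frag(R_n)]\le2\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.frag}]
Each quantity is a function of $\Frag(R_n)$, so the limiting distributions are given by Theorem~\ref{thm.frag} and~(\ref{eqn.poisson}). The moments in (b) and (c) converge too: by Lemma~\ref{lem.bridge}(a) we have $\pr(\kappa(R_n)=k+1)\le\theta^k/k!$ for all $n$, so each power of $\kappa(R_n)$ is uniformly integrable.
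\end{proof}

\section{The 2-core: proof of Theorem~\ref{thm.main}(b)--(d)}\label{sec.core}

Write $X_n=v(\core(R_n))$.

\begin{lemma}\label{lem.core}
The series $Q(x)$ has radius of convergence at least $1/\beta$. Further, there is a sequence $w_n=e^{o(n)}$ such that for $n\ge1$ and $0\le k\le n$
\begin{equation}\label{eqn.key}
\pr(X_n=k)\le w_n\,\frac{q_k}{\beta^k}\,\exp\Big(-\frac{(k-\alpha n)^2}{2n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(x)=\sum_{n\ge1}n^{n-1}\lambda^{n-1}x^n/n!$, which counts rooted trees with weight $\lambda$ per edge. We use the classical identity (see~\cite[Section II.5]{fs})
\begin{equation}\label{eqn.tree}
\sum_{n\ge1}\frac{n^{n-1}}{n!}\,(ye^{-y})^n=y\qquad\mbox{for }0\le y\le1.
\end{equation}
For $0<y\le1$ put $x_y=ye^{-y}/\lambda$. Then $x_t=\rho$, $S(x_y)=y/\lambda$, and $T(x_y)\le\nu S(x_y)\le\theta$.

Every graph consists, in a unique way, of its core with a rooted tree planted at each core vertex, together with a set of tree components. By~(\ref{eqn.leaf}) it lies in $\ca$ exactly when its core does. So for each $k$
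\begin{equation}\label{eqn.gf}
\sum_n a_n\,\pr(X_n=k)\,x_y^n=q_k\,(y/\lambda)^k\,e^{T(x_y)}.
\end{equation}
If $y<t$ then $x_y<\rho$, and summing over $k$ gives $Q(y/\lambda)\le A(x_y)<\infty$. As $t/\lambda=1/\beta$, this proves the first assertion.

Next keep just one term on the left of~(\ref{eqn.gf}), and put $w_n=e^\theta/(a_n\rho^n)$, which is $e^{o(n)}$ by (W3). Since $\rho/x_y=(t/y)e^{y-t}$, for all $0<y\le1$ we have
\[ \pr(X_n=k)\le w_n\,q_k\Big(\frac y\lambda\Big)^k\Big(\frac\rho{x_y}\Big)^n
=w_n\,\frac{q_k}{\beta^k}\cdot\Big(\frac ty\Big)^{n-k}e^{(y-t)n}. \]
Take $y=1-k/n$, or let $y\to0$ if $k=n$. The expression after the dot becomes $e^{-nI(y)}$, where $I(y)=y\ln(y/t)-y+t$. Now $I(t)=I'(t)=0$ and $I''(y)=1/y\ge1$. So $I(y)\ge\frac12(y-t)^2=\frac12(k/n-\alpha)^2$, as required.
\end{proof}

The first assertion of the lemma gives
\begin{equation}\label{eqn.upper}
\max_{0\le k\le n}q_k/\beta^k=e^{o(n)}.
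\end{equation}

\begin{proof}[Proof of part (c)]
Substitute~(\ref{eqn.upper}) in~(\ref{eqn.key}), and sum over the at most $n+1$ values of $k$ with $|k-\alpha n|>\eps n$.
\end{proof}

\begin{proof}[Proof of part (b)]
By~(\ref{eqn.compare}) we may work with $\cq$ in place of $\cb$. Lemma~\ref{lem.core} settles the case $\gamma=\lambda e$, so suppose that $\gamma>\lambda e$. Let $k_n$ be a most likely value of $X_n$, so that $\pr(X_n=k_n)\ge1/(n+1)$. Then~(\ref{eqn.key}) and~(\ref{eqn.upper}) force
\[ k_n=\alpha n+o(n)\qquad\mbox{and}\qquad q_{k_n}=\beta^{k_n}e^{o(n)}. \]
Since $\alpha>0$, the radius of convergence of $Q(x)$ is exactly $1/\beta$, which is less than $1/\lambda$. So the second alternative in (W4) holds.

Given a large $m$, let $n$ be the largest integer with $k_n<m$. Then $k_n<m\le k_{n+1}$, so $k_n=m-o(m)$ and $n=O(m)$. Hence
\[ q_m\ge q_{k_n}\,\eta^{m-k_n}g(m)=\beta^me^{o(m)}. \]
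With~(\ref{eqn.upper}) this gives $q_m^{1/m}\to\beta$.
\end{proof}

\begin{proof}[Proof of part (d)]
We have $\ct\subseteq\cd$ and $e^{D(\rho)}=F(\rho)<\infty$, which gives the claims comparing $T(\rho)$ and $D(\rho)$. Since $\alpha>0$, part (c) and Lemma~\ref{lem.bridge}(b) show that $X_n>\alpha n/2>\frag(R_n)$ with probability tending to~1. On this event the core of $\Bigc(R_n)$ is non-empty and connected, so $\core(R_n)$ is connected exactly when $\Frag(R_n)$ is a forest. By Theorem~\ref{thm.frag} and~(\ref{eqn.poisson}), the probability of this tends to
\[ \pr(R\mbox{ has no component in }\cd\setminus\ct)=e^{T(\rho)-D(\rho)}. \qedhere \]
\end{proof}

\section{Concluding remarks}

The proof uses less than the definition of a well-behaved class provides. No edge is ever contracted, so in (W1) closure under subgraphs may replace closure under minors. Lemma~\ref{lem.smooth} applies to any weighted class of connected graphs which has a positive growth constant and is closed under adding and deleting leaves. For uniform weights, results of similar generality were proved by the composition method in~\cite{m22}.

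In~\cite{m13} the route to smoothness passes through condition (W4). Here that condition is used only in the proof of Theorem~\ref{thm.main}(b), to fill the gaps between the orders $k_n$, and all the other conclusions hold without it. We do not know whether it can be dropped from part (b) as well.

\end{document}
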